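\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\uP}{\underline{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\begin{document}
\title[Lyapunov exponents of Carath\'eodory delay equations]
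{Weak continuity of Lyapunov exponents for\\ Carath\'eodory delay differential equations\\ and the exact spectrum under white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute all the Lyapunov exponents of the linear stochastic delay equation $dx=(a\,x(t)+b\,x(t-1))\,dt+\sigma\,x(t)\circ dW$. For every $r$, the sum of the first $r$ exponents is expressed by the logarithmic derivative of an $r\times r$ Wronskian of a single entire function, the Laplace transform of the lognormal law. In particular, this gives the exact region of almost sure stability. The proof takes place among Carath\'eodory equations. For scalar equations with stationary coefficients and feedback of one sign, we show that every second partial sum of the exponents is continuous in a weak topology of integral type, and that each partial sum is harmonic in the feedback gain off a half-line. We then construct exactly solvable Carath\'eodory equations which converge weakly to the stochastic one. Applications to large delays and to rapidly fluctuating coefficients are also given.
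\end{abstract}
\maketitle

\section{Introduction}\label{secintro}
\noindent This paper is concerned with the Lyapunov exponents $\lambda_1\ge\lambda_2\ge\cdots$ of the scalar delay differential equation
\begin{equation}\label{eq:general}
\dot x=A(t)\,x(t)+B(t)\,x(t-1),
\end{equation}
whose coefficients are stationary and merely locally integrable. Longo, Novo and Obaya~\cite{LNO} proved that the solutions of Carath\'eodory delay equations vary continuously when the vector field varies in certain weak topologies, with the aim of applying skew-product flows and random dynamical systems to such equations. Their continuity results concern bounded intervals of time. Stability is decided by the Lyapunov exponents, whose existence in this setting was established in~\cite{MNO}. One would therefore like to know whether the weak topologies also control these numbers, and what their values are.
\par\smallskip
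We prove a continuity theorem for the exponents when $B$ does not change sign. We then use it to compute the whole spectrum in the basic random case, in which $B$ is constant and $A$ is a white noise:
\begin{equation}\label{eq:sdde}
dx(t)=\big(a\,x(t)+b\,x(t-1)\big)\,dt+\sigma\,x(t)\circ dW(t),\qquad b\ne0,\ \ \sigma>0.
\end{equation}
Consider the entire function
\begin{equation}\label{eq:F}
F(\ell)=\frac1{\sqrt{2\pi}\,\sigma}\int_\R\exp\Big(-\frac{(q+\ell)^2}{2\sigma^2}-\frac{e^{-q}}{\sigma^2}\Big)\,dq,
\end{equation}
and list the solutions $\ell_1,\ell_2,\dots$ of $e^\ell=be^{-a}$ so that $|\im\ell_k|$ is non-decreasing. Our main result, Theorem~\ref{thm:main}, is that for every $r\ge1$
\begin{equation}\label{eq:main}
\lambda_1+\dots+\lambda_r=ra-\sigma^2\re\frac{D_r'(0)}{D_r(0)},\qquad D_r(\zeta)=\det\big[F^{(j-1)}(\ell_k+\zeta)\big]_{j,k=1}^r .
\end{equation}
This formula does for \eqref{eq:sdde} what the characteristic equation $\lambda=a+be^{-\lambda}$ does in the absence of noise.
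\par\smallskip
The Lyapunov spectrum of linear stochastic delay equations was constructed by Mohammed and Scheutzow~\cite{MS1}, who also obtained bounds for the top exponent in a number of examples~\cite{MS2}. J\"ungling, D'Huys and Kinzel~\cite{JDK} used a linear delay equation with multiplicative noise as a model of chaos with long delay and derived limiting cases for its top exponent. To our knowledge, no exponent of \eqref{eq:sdde} had been computed exactly. Explicit formulas are rare even in finite dimension; classical ones are due to Halperin~\cite{Hal} and Newman~\cite{New}. On the Carath\'eodory side, recent work extends the construction of flows to generalized ordinary equations~\cite{LNOS} and to delay equations with measure-valued coefficients~\cite{Kry}.
\par\smallskip
Several of our ingredients come from elsewhere. The positivity of exterior powers of \eqref{eq:general} is due to Mallet-Paret and Nussbaum~\cite{MPN}. Our argument on real zeros is in the spirit of the total positivity theory of loop groups~\cite{LP}, and the use of subharmonicity follows Craig and Simon~\cite{CS}. Equation \eqref{eq:sdde} can be viewed as the polymer of O'Connell and Yor~\cite{OY} wound on a helix, and our solvable approximation is related in the same way to the gamma polymer of~\cite{CSS,OO}. Stationary measures for a single polymer on a cylinder are known (see Brunet and Derrida~\cite{BD} and Corwin, Gu and Sorensen~\cite{CGS}), and they suggest the case $r=1$, $b>0$ of \eqref{eq:main}. The lower exponents require a stationary measure on a Grassmannian. We find that it is given by the superpotential of Marsh and Rietsch~\cite{MR}, thanks to an identity from the geometric crystals of Berenstein and Kazhdan~\cite{BK}. Its mass is evaluated with the results of~\cite{COSZ,OSZ}.
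\par\smallskip
The remaining three sections are arranged in the following way. Section~\ref{sectopo} introduces the space of coefficients and its weak topology $\sigma_D$, expresses the sums of exponents through minors of the fundamental solution, and describes a dense class of coefficients for which the equation reduces to a recurrence.
\par\smallskip
In Section~\ref{seccont} we prove that $\lambda_1+\dots+\lambda_r$ is continuous with respect to $\sigma_D$ when $r$ is odd and the feedback is positive, and when $r$ is even and the feedback is negative. For the other parity we only prove upper semicontinuity. That case is reached instead by making the feedback gain complex and showing that the sum is a harmonic function of it.
\par\smallskip
Section~\ref{secexact} contains the exact results. Subsection~\ref{subrec} solves a random recurrence, and Subsection~\ref{submain} passes to the weak limit and proves \eqref{eq:main} for all $r$ and both signs of $b$. Subsection~\ref{subcons} collects the consequences for stability, for large delays and for rapidly fluctuating Carath\'eodory coefficients.

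\section{Spaces, topologies and Lyapunov exponents}\label{sectopo}
\noindent Throughout, $\mathcal C=C([-1,0],\R)$ carries the supremum norm and $r\ge1$ is a fixed integer. Bold letters stand for $r$-tuples of times, and $T+\bt=(T+t_1,\dots,T+t_r)$. If $B$ has constant sign, the substitution $x=e^{\int_0^tA}\,y$ turns \eqref{eq:general} into
\begin{equation}\label{eq:red}
\dot y=b\,c(t)\,y(t-1),\qquad c\ge0,
\end{equation}
with $b=\pm1$ and $c(t)=|B(t)|\exp(-\int_{t-1}^tA)$, and it shifts every exponent by the mean of $A$. We work with \eqref{eq:red}, and we allow the gain $b$ to be any complex number.

\begin{defn}[Topology $\sigma_D$]
Let $\LL$ be the set of non-negative functions in $L^1_{loc}(\R)$, with the topology generated by the maps $c\mapsto\int_Ic$, where $I$ runs over the compact intervals with rational endpoints.
\end{defn}
This is the topology $\sigma_D$ of~\cite{LNO}, restricted to the vector fields $c(t)\,u$. It is separable and metrizable. Since primitives are monotone and continuous, $c_n\to c$ if and only if the primitives converge locally uniformly.
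\par\smallskip
The \emph{fundamental solution} of \eqref{eq:red} is given by $G(t,s)=0$ for $t<s$ and
\begin{equation}\label{eq:G}
G(t,s)=1+b\int_s^tc(u)\,G(u-1,s)\,du\qquad\text{for }t\ge s.
\end{equation}
If $y$ has a bounded measurable history and solves \eqref{eq:red} for $t\ge\tau$, then
\begin{equation}\label{eq:voc}
y(t)=G(t,\tau)\,y(\tau)+b\int_\tau^{\tau+1}G(t,u)\,c(u)\,y(u-1)\,du,\qquad t\ge\tau .
\end{equation}
We write $\Lambda_k=1+|b|\int_k^{k+1}c$ for $k\in\Z$.

\begin{lem}\label{lem:G}
The function $G(t,s)$ is a polynomial in $b$, it equals $1$ for $0\le t-s\le1$, and $|G(t,s)|\le\prod_{\lfloor s\rfloor\le k\le t}\Lambda_k$. It is continuous on $\{t\ge s\}$. If $c_n\to c$ in $(\LL,\sigma_D)$, the corresponding fundamental solutions converge uniformly for $(t,s,b)$ in compact subsets of $\{t\ge s\}\times\CC$.
\end{lem}
\begin{proof}
All the statements follow from \eqref{eq:G} by induction on the integer part of $t-s$. For the last one, notice that the integrands $G(\cdot-1,s)$ are equicontinuous on bounded parts of $[s+1,\infty)$, that the measures $c_n(u)\,du$ have locally bounded masses, and that their primitives converge locally uniformly.
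\end{proof}

Volumes are measured by the minors of $G$. For integers $T_0\le T_1$, set
\[
P(\bt,\bs)=\det\big[G(t_i,s_j)\big]_{i,j=1}^r,\qquad M(T_0,T_1)=\sup_{\bs,\bt\in[0,1]^r}\big|P(T_1+\bt,T_0+\bs)\big| .
\]
Assume that $\max_js_j\le\tau\le\min_it_i$. Applying \eqref{eq:voc} to the solutions $G(\cdot,s_j)$ and using the integral form of the Cauchy--Binet formula, we get
\begin{equation}\label{eq:glue}
\begin{split}
P(\bt,\bs)={}&b^r\int P(\bt,\bu)\,P(\bu-1,\bs)\prod_{i=1}^rc(u_i)\,du_i\\
&+(-b)^{r-1}\int P\big(\bt,(\tau,\bu')\big)\,P\big((\bu'-1,\tau),\bs\big)\prod_{i=2}^rc(u_i)\,du_i ,
\end{split}
\end{equation}
where $\bu'=(u_2,\dots,u_r)$ and the variables run over increasing tuples in $(\tau,\tau+1)$. Hence $M(T_0,T_2)\le M(T_0,T_1)\,\Lambda_{T_1+1}^r\,M(T_1+1,T_2)$ for $T_0\le T_1<T_2$. In other words,
\[
X(T_0,T_1)=\log M(T_0,T_1-1)+r\log\Lambda_{T_0}
\]
is subadditive.

\begin{defn}[Stationary coefficients]\label{def:S}
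A \emph{stationary coefficient} is a random element $c$ of $\LL$ whose law is invariant under time translations and satisfies $\E\log^+\int_0^1c<\infty$. We call it \emph{non-degenerate} if $\E\log^-\int_0^\delta c<\infty$ for every $\delta>0$. For a stationary coefficient we define
\[
S_r(c,b)=\lim_{T\to\infty}\frac1T\,\E\log M(0,T)=\inf_{T\ge1}\frac1T\,\E X(0,T)\in[-\infty,\infty).
\]
\end{defn}

\begin{rmk}\label{rmk:vol}
Let $U(t,s)$ be the solution operator of \eqref{eq:red} on $\mathcal C$, complexified if necessary. Let $\vol_rU$ be the supremum of $|\det[(U\phi_j)(\theta_i)]|$ over $\|\phi_j\|\le1$ and $\theta_i\in[-1,0]$. If $c$ is ergodic, then $\lambda_1+\dots+\lambda_r$ is the almost sure exponential growth rate of $\vol_rU(T,0)$; see~\cite{GQ,MNO}. By \eqref{eq:voc} and Lemma~\ref{lem:G},
\[
\vol_rU(T+1,0)\le r!\,\Lambda_0^r\,M(0,T),\qquad M(0,T)\le\Lambda_1^r\vol_rU(T+1,2).
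\]
Therefore, by Kingman's theorem, $T^{-1}\log M(0,T)\to S_r(c,b)=\lambda_1+\dots+\lambda_r$ almost surely.
\end{rmk}

The following coefficients have no counterpart in the strong topologies, where they are far from being dense. They will be used in both of the next sections.

\begin{defn}[Pulsed coefficients]\label{def:pulse}
Let $m\ge2$ and $h=1/(m-\frac12)$. A function $c\in\LL$ is \emph{$m$-pulsed} with \emph{masses} $(\gamma_k)_{k\in\Z}$ if it equals $2\gamma_k/h$ on $J_k=[kh-h/2,kh]$ and vanishes outside these intervals.
\end{defn}
For such a coefficient, solutions are constant on each interval $[kh,kh+h/2]$, and $J_k-1$ is the interval of this kind with index $k-m$. Thus $y_k=y(kh)$ satisfies
\begin{equation}\label{eq:lattice}
y_k=y_{k-1}+b\,\gamma_k\,y_{k-m}.
\end{equation}
The values $y_{k-m+1},\dots,y_k$ can be prescribed freely, and they determine the solution after time $kh$. Consequently, for stationary masses, the finite exponents of \eqref{eq:red} are those of \eqref{eq:lattice} divided by $h$. Every $c\in\LL$ is the $\sigma_D$-limit, as $m\to\infty$, of the $m$-pulsed coefficients with masses $\gamma_k=\int_{(k-1)h}^{kh}c$.

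\section{Continuous dependence of the exponents with respect to $\sigma_D$}\label{seccont}
\noindent Subadditivity bounds $S_r$ from above by quantities that only involve a bounded interval of time. In this section we obtain matching bounds from below, and then we study the dependence on $b$. We write
\[
R_r=\{b\in\R\mid(-1)^{r-1}b>0\},\qquad\Omega_r=\CC\setminus\{b\in\R\mid(-1)^rb\ge0\},
\]
so that the half-line $R_r$ lies in the slit plane $\Omega_r$. A tuple $\bt$ is a \emph{configuration} if $t_1<\dots<t_r<t_1+1$. Its \emph{gaps} are the $r$ differences between consecutive terms of this chain. We denote by $Q_\eta(\bt)$ the box $\prod_i[t_i-\eta,t_i+\eta]$.

\subsection{Signs and zeros of the minors}
Part (i) of the next result is a form of the positivity theorem of~\cite{MPN}. Both parts are proved for pulsed coefficients and extended by density.

\begin{prop}\label{prop:zeros}
Let $c\in\LL$ and let $\bs$, $\bt$ be configurations.
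\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] If $b\in R_r$, then $P(\bt,\bs)\ge0$.
\item[\rm(ii)] If $t_1>s_r+1$, then the polynomial $b\mapsto P(\bt,\bs)$ either vanishes identically or has no zeros in $\Omega_r$.
\end{itemize}
\end{prop}
\begin{proof}
Since $G$ is right continuous in $t$, we may assume that $t_i\ne s_j$ for all $i,j$. By Lemma~\ref{lem:G} and Hurwitz's theorem, it suffices to treat an $m$-pulsed coefficient and times $s_j=l_jh$, $t_i=k_ih$, with $l_r-l_1<m$ and $k_r-k_1<m$.
\par\smallskip
Call $z=(y_k,\dots,y_{k+m-1})$ the window of $y$ at $k$. For $k\le l_1$, the windows of the solutions $G(\cdot,s_j)$ form the matrix $[\mathbf 1_{\{i\ge l_j\}}]$, all of whose minors are non-negative. For $k\ge l_1$, the next window is obtained by the step
\[
(z_1,\dots,z_m)\mapsto(z_2,\dots,z_m,\,z_m+b\gamma z_1),\qquad\gamma\ge0 .
\]
Each minor of order $r$ after the step is an earlier minor, plus possibly $(-1)^{r-1}b\gamma$ times another one. This proves (i).
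\par\smallskip
For (ii), take $b\neq0$ and consider the solution $\sum_j\alpha_jG(\cdot,s_j)$. Extend $\alpha\in\CC^r$ and every window to sequences on $\Z$ by $\alpha_{j+r}=b\alpha_j$ and $z_{i+m}=bz_i$. The window at $l_1$ is obtained from $\alpha$ by a block diagonal, totally non-negative matrix. Each step replaces $z_i$ by $z_{i-1}+\gamma z_i$ for $i\equiv1\pmod m$ and shifts the indices, so it is given by a non-negative bidiagonal matrix. Finally we select, periodically, the rows that correspond to $k_1,\dots,k_r$. The product of these matrices is a real banded matrix $K$ on $\Z$. It is totally non-negative and independent of $b$, it satisfies $K_{i+r,j+r}=K_{i,j}$, and $K\alpha$ is the extension of the vector $[G(t_i,s_j)]\,\alpha$.
\par\smallskip
Assume that $P(\bt,\bs)$ is not the zero polynomial. Then the rows of $K$ are linearly independent. Indeed, a finite relation among them would give a non-zero row of Laurent polynomials in $b$ annihilating $[G(t_i,s_j)]$.
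\par\smallskip
Suppose that $P(\bt,\bs)$ vanishes at some $b\in\Omega_r$, and write $(-1)^rb=|b|e^{\ii\theta}$ with $0<|\theta|\le\pi$. There is $\alpha$ with $K\alpha=0$ and $\alpha_j=\ii e^{-\ii\theta/2}$ for some $j$. The sequence $\zeta=\re\alpha$ also satisfies $K\zeta=0$. We use the following theorem of Gantmacher and Krein (see~\cite[Theorem 1.1]{Karp}): if a real matrix with $N$ rows has rank $N$ and non-negative minors of order $N$, then every non-zero real vector $\zeta$ in its kernel has indices $i_0<\dots<i_N$ such that the numbers $(-1)^l\zeta_{i_l}$ are all non-negative or all non-positive.
\par\smallskip
The rows $1,\dots,N$ of $K$ are supported in $N+d$ consecutive columns, with $d$ independent of $N$. Hence $(-1)^r\zeta_i\zeta_{i+r}\ge0$ in this range of columns, with a number of exceptions that is bounded independently of $N$. However,
\[
(-1)^r\zeta_{j+nr}\,\zeta_{j+(n+1)r}=\tfrac12|b|^{2n+1}(\cos\theta-\cos2n\theta)
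\]
is negative for infinitely many $n\ge0$, which is a contradiction.
\end{proof}

The next lemma shows that finitely many minors, taken at configurations, are enough to see the growth of $M(0,T)$.

\begin{lem}\label{lem:net}
Let $c$ be a stationary coefficient and $b\in\CC$, with $S_r(c,b)>-\infty$. For each $\ep>0$ there exist $\eta>0$, a finite set $\mathcal N$ of pairs of configurations in $(0,1)^r$, and infinitely many integers $T$ with the following property. With probability at least $1-\ep$, some $(\bt,\bs)\in\mathcal N$ satisfies
\[
|P|\ge\tfrac12M(0,T)\quad\text{on }Q_\eta(T+\bt)\times Q_\eta(\bs).
\]
\end{lem}
\begin{proof}
For $T\ge3$ and $s,t\in[0,1]$, formulas \eqref{eq:G} and \eqref{eq:voc} give $G(T+t,s)=\iint G(u,u')\,d\nu_t(u)\,d\nu'_s(u')$, where
\[
\nu_t=\delta_T+b\,c(u+1)\,\mathbf 1_{[T-1,T-1+t]}\,du,\qquad\nu_s'=\delta_1+b\,c(u')\,\mathbf 1_{[1+s,2]}\,du' .
\]
Set $N_T=(\Lambda_1\Lambda_T)^rM(1,T-1)$. By multilinearity, $M(0,T)\le N_T$. Moreover, $P(T+\bt,\bs)$ changes by at most $2r\,\varpi_T(\delta)N_T$ when each coordinate of $(\bt,\bs)$ moves by at most $\delta$ within $[0,1]$. Here $\varpi_T(\delta)$ is the largest integral of $|b|c$ over an interval of length $\delta$ in $[1,2]\cup[T,T+1]$.
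\par\smallskip
The numbers $a_T=\E\log M(0,T)$ are finite and $a_T/T\to S_r$. Thus $a_T-a_{T-2}\ge2S_r-1$ for infinitely many $T$. Along these $T$, the non-negative variable $\log(N_T/M(0,T))$ has bounded mean. By stationarity, $\varpi_T(\delta)\to0$ in probability as $\delta\to0$, uniformly in $T$. Hence there is $\delta>0$ such that, for all these $T$, one has $2r\,\varpi_T(\delta)N_T\le M(0,T)/2$ with probability at least $1-\ep$.
\par\smallskip
By antisymmetry, $M(0,T)$ is attained at a pair of ordered tuples. It remains to take a finite $\delta/2$-dense set $\mathcal N$ of pairs of configurations in $(0,1)^r$, and $\eta\le\delta/2$ so small that their boxes lie in $(0,1)^r$.
\end{proof}

\subsection{Continuity with respect to the coefficient}
In this subsection, except in Theorem~\ref{thm:cont}(i), we assume that $b\in R_r$. Define
\[
\uP_\eta(\bt,\bs)=\min_{Q_\eta(\bt)\times Q_\eta(\bs)}P,\qquad w_\eta(\bu)=\prod_{i=1}^r|b|\int_{u_i-\eta}^{u_i+\eta}c .
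\]

\begin{lem}\label{lem:link}
The following statements hold for every $c\in\LL$.
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] Let $\bs,\bu,\bt$ be configurations, and let $4\eta$ be smaller than all their gaps, than $u_1-s_r$ and than $t_1-u_1$. Then
\[
\uP_\eta(\bt,\bs)\ge\uP_\eta(\bt,\bu)\,w_\eta(\bu)\,\uP_\eta(\bu-1,\bs).
\]
\item[\rm(ii)] Let $\bs,\bt\in(0,1)^r$ be configurations with gaps at least $\rho$, and let $\eta<\rho/16$. For every sufficiently large integer $T$, the number $\uP_\eta(T+\bt,\bs)$ is bounded below by a product of at most $T$ factors $w_\eta(\bu)$. The configurations $\bu$ and the threshold for $T$ depend only on $\bs$, $\bt$, $\rho$ and, in the case of $\bu$, on $T$.
\end{itemize}
\end{lem}
\begin{proof}
Take $\tau=u_1-\eta$ in \eqref{eq:glue}. One has $b^r=|b|^r$ and $(-b)^{r-1}=|b|^{r-1}$, and all the minors there are non-negative by Proposition~\ref{prop:zeros}(i). Keeping only the first integral, restricted to $Q_\eta(\bu)$, gives (i).
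\par\smallskip
For (ii), set $D=\lfloor\rho T/3\rfloor$, $n=T-D$ and
\[
\bu^l=l+\bs+\frac{l}{n+1}\,(D+\bt-\bs),\qquad l=0,\dots,n+1 .
\]
These configurations have gaps at least $\rho$, and $\bu^{n+1}-1=T+\bt$. For large $T$, every coordinate of $\bu^{l+1}-1-\bu^l$ lies in $[\rho/4,3\rho/4]$. Therefore, on $Q_\eta(\bu^{l+1}-1)\times Q_\eta(\bu^l)$ the matrix $[G]$ is triangular with ones on the diagonal, and $P=1$. Repeated use of (i) yields $\uP_\eta(T+\bt,\bs)\ge\prod_{l=1}^nw_\eta(\bu^l)$.
\end{proof}

Fix $\be=(1,\dots,r)/(r+1)$ and $\eta_0=1/(20(r+1))$. For $0<\eta\le\eta_0$ and $T\ge2$, set
\[
Y_\eta(T)=\log\big(\uP_\eta(T-1+\be,\be)\,w_\eta(\be)\big).
\]

\begin{prop}\label{prop:lower}
Every stationary coefficient satisfies $\E Y_\eta(T)\le T\,S_r(c,b)$. If $c$ is non-degenerate, then $S_r(c,b)$ is finite and
\[
S_r(c,b)=\sup_{\eta}\lim_{T\to\infty}\frac1T\,\E Y_\eta(T)=\lim_{T\to\infty}\frac1T\,\E\log P(T+\bt,\bs)
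\]
for all configurations $\bs,\bt\in(0,1)^r$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:link}(i) with $\bu=T+\be$ and by stationarity, $\E Y_\eta(T)$ is superadditive in $T$. Since $Y_\eta(T)\le X(0,T)$, the first assertion follows.
\par\smallskip
Let $c$ be non-degenerate. By Lemma~\ref{lem:link}(ii), $\E Y_\eta(T)$ is finite for large $T$. Hence
\[
\underline S_\eta:=\lim_{T\to\infty}\frac1T\,\E Y_\eta(T)=\lim_{T\to\infty}\frac1T\,\E\log\uP_\eta(T+\be,\be)
\]
exists, is finite, is at most $S_r$, and does not decrease when $\eta$ decreases. The variables
\[
V_T=\frac1T\big(\log^+M(0,T)+\log^-\uP_{\eta_0}(T+\be,\be)\big)
\]
are uniformly integrable for large $T$. Indeed, by Lemmas~\ref{lem:G} and~\ref{lem:link}(ii), they are dominated by a constant plus multiples of averages of identically distributed integrable variables.
\par\smallskip
Given configurations $\bs,\bt,\bs',\bt'\in(0,1)^r$, apply Lemma~\ref{lem:link}(i) at $K+\bs$ and at $T+K+1+\bt$, and Lemma~\ref{lem:link}(ii) to the two outer pieces. For $K$ large and $\eta$ small we obtain, for all $T\ge2$,
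\begin{equation}\label{eq:link}
\log\uP_\eta(T+2K+\bt',\bs')\ge\log\uP_\eta(T+K+\bt,K+\bs)-\Xi_T ,
\end{equation}
where $\Xi_T\ge0$ has mean bounded independently of $T$.
\par\smallskip
Fix $\ep>0$ and use Lemma~\ref{lem:net}. Choose $K$ and a possibly smaller $\eta\le\eta_0$ so that \eqref{eq:link} holds for $\bs'=\bt'=\be$ and all $(\bt,\bs)\in\mathcal N$. For infinitely many $T$, outside an event of probability at most $\ep$, we get
\[
\log\uP_\eta(T+2K+\be,\be)\ge\log M(K,K+T)-\log2-\Xi_T',
\]
where $\Xi_T'$ has bounded mean. On the exceptional event we use $\uP_\eta\ge\uP_{\eta_0}$. Taking expectations, we find that $\underline S_\eta\ge S_r-\delta(\ep)$. The function $\delta$ depends only on the uniform integrability of $V_T$, and $\delta(\ep)\to0$ as $\ep\to0$. Thus $\sup_\eta\underline S_\eta=S_r$.
\par\smallskip
Finally, \eqref{eq:link} with $\bs=\bt=\be$ gives $\liminf T^{-1}\E\log P(T+\bt',\bs')\ge\underline S_\eta$ for all small $\eta$. The opposite inequality follows from $P\le M$.
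\end{proof}

Thus $S_r$ is both an infimum and a supremum of quantities that involve bounded intervals of time, and Lemma~\ref{lem:G} applies to each of them.

\begin{thm}\label{thm:cont}
Let $c_n$ and $c$ be stationary coefficients such that $c_n\to c$ in law in $(\LL,\sigma_D)$. Assume that the variables $\log^+\int_0^1c_n$ are uniformly integrable.
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] For every $b\in\CC$, one has $\limsup_{n}S_r(c_n,b)\le S_r(c,b)$.
\item[\rm(ii)] Assume also that $c$ is non-degenerate and that, for each $\delta>0$, the variables $\log^-\int_0^\delta c_n$ are uniformly integrable for all sufficiently large $n$. Then
\[
\lim_{n\to\infty}S_r(c_n,b)=S_r(c,b)\qquad\text{for every }b\in R_r .
\]
\end{itemize}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:G}, $X(0,T)$ and $Y_\eta(T)$ are continuous maps from $(\LL,\sigma_D)$ to $[-\infty,\infty)$, for $T\ge2$. The positive parts of $X(0,T)$ are uniformly integrable along $(c_n)$. Fatou's lemma gives $\limsup_nS_r(c_n,b)\le T^{-1}\E X(0,T)$, where the right-hand side is computed for $c$. The infimum over $T$ yields (i).
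\par\smallskip
For (ii), fix $\eta\le\eta_0$ and a large $T$. By Lemma~\ref{lem:link}(ii), the negative parts of $Y_\eta(T)$ are uniformly integrable along $(c_n)$. Proposition~\ref{prop:lower} and Fatou's lemma give $\liminf_nS_r(c_n,b)\ge T^{-1}\E Y_\eta(T)$. Letting $T\to\infty$ and $\eta\to0$, we conclude by Proposition~\ref{prop:lower}.
\end{proof}

\subsection{Harmonicity with respect to the gain}
The next result shows that the values of $S_r$ on $R_r$ determine all the others.

\begin{thm}\label{thm:harm}
Let $c$ be an ergodic, non-degenerate stationary coefficient. Then $S_r(c,\cdot)$ is subharmonic on $\CC$. On $\Omega_r$ it is the real part of a holomorphic function which is real on $R_r$.
\end{thm}
\begin{proof}
The functions $b\mapsto2^{-k}\E X(0,2^k)$ are subharmonic and decrease to $S_r$, which is finite on $R_r$. Hence $S_r$ is subharmonic.
\par\smallskip
Fix configurations $\bs,\bt\in(0,1)^r$. For large $T$, the polynomial $P(T+\bt,\bs)$ is almost surely positive on $R_r$, by Lemma~\ref{lem:link}(ii). By Proposition~\ref{prop:zeros}(ii) it has no zeros in $\Omega_r$. Therefore $f_T=T^{-1}\log P(T+\bt,\bs)$ has a holomorphic branch on $\Omega_r$ that is real on $R_r$. By Lemma~\ref{lem:G} and the ergodic theorem, the functions $\re f_T$ are almost surely locally bounded above.
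\par\smallskip
For $b\in R_r$, the difference $T^{-1}\log M(0,T)-f_T(b)$ is non-negative, and its mean tends to zero by Proposition~\ref{prop:lower}. So $f_T(b)\to S_r(c,b)$ in probability. Any sequence of values of $T$ thus has a subsequence along which this convergence holds almost surely for all rational $b\in R_r$. By Vitali's theorem, along this subsequence $f_T$ converges almost surely on $\Omega_r$ to a holomorphic function $f$. This function is determined by its values at the rational points of $R_r$, so it does not depend on the subsequence, on $(\bt,\bs)$ or on the realization. Consequently, $f_T(b)\to f(b)$ in probability for every $b\in\Omega_r$.
\par\smallskip
Since $|P|\le M$, we have $S_r(c,b)\ge\re f(b)>-\infty$. Now apply Lemma~\ref{lem:net} with $\ep=1/2$. For infinitely many $T$, with probability at least $1/2$, one has $M(0,T)\le2\max_{\mathcal N}|P(T+\bt,\bs)|$. As $\mathcal N$ is finite and $T^{-1}\log M(0,T)\to S_r(c,b)$ almost surely, it follows that $S_r(c,b)\le\re f(b)$.
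\end{proof}

\section{The Lyapunov spectrum under white noise}\label{secexact}
\noindent We first solve a recurrence of the type \eqref{eq:lattice} with gamma distributed coefficients. Theorems~\ref{thm:cont} and~\ref{thm:harm} will then carry the result over to \eqref{eq:sdde}. We write $\psi=\Gamma'/\Gamma$ and, for $z\in\CC^r$,
\begin{equation}\label{eq:skl}
\mathsf s(z)=\prod_{j\ne k}\frac1{\Gamma(z_j-z_k)}=\prod_{j<k}\frac{(z_k-z_j)\sin\pi(z_j-z_k)}{\pi}.
\end{equation}

\subsection{A solvable recurrence}\label{subrec}
Let $m\ge2r+1$ and $\kappa,\beta>0$. Let $(g_k)$ be independent variables with density $g^{\kappa-1}e^{-g}/\Gamma(\kappa)$ on $(0,\infty)$. Consider
\begin{equation}\label{eq:rec}
x_k=g_k\,x_{k-1}+(-1)^{r-1}\beta\,x_{k-m},
\end{equation}
and the integral, absolutely convergent by Stirling's formula,
\[
J(\kappa)=\int_{(1+\ii\R)^r}\prod_{j=1}^r\beta^{-z_j}\,\Gamma(z_j)\,\Gamma(z_j+\kappa)^{m-1}\;\mathsf s(z)\,dz .
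\]

\begin{thm}\label{thm:rec}
One has $J(\kappa)\ne0$, and the sum $\Sigma_r$ of the first $r$ Lyapunov exponents of \eqref{eq:rec} is
\[
\Sigma_r=\frac1{m-1}\,\frac{J'(\kappa)}{J(\kappa)} .
\]
\end{thm}

For the proof, we record $r$ solutions at $m$ consecutive times as vectors $v_1,\dots,v_m\in\R^r$, and we denote determinants by square brackets. Let $\X$ be the positive Grassmannian. It consists of the matrices $(v_1,\dots,v_m)$ whose ordered minors of order $r$ are all positive, modulo left multiplication by matrices of positive determinant. Extend the columns to all integer indices by $v_{i+m}=(-1)^{r-1}\beta v_i$. Then $[v_{i_1},\dots,v_{i_r}]>0$ whenever $i_1<\dots<i_r<i_1+m$. Define
\[
p_i=[v_i,\dots,v_{i+r-1}],\qquad\varphi_i=\frac{[v_{i-r+1},\dots,v_{i-1},v_{i+1}]}{p_{i-r+1}},\qquad\Phi=\sum_{i=1}^m\varphi_i .
\]
Notice that $p_{i+m}=\beta^rp_i$ and $\varphi_{i+m}=\varphi_i$.
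\par\smallskip
In a chart of $\X$ where $r$ prescribed columns form the identity, let $\omega$ be the Lebesgue measure on the other entries divided by $p_1\cdots p_m$. This product transforms under $GL_r$ in the same way as the Lebesgue measure on matrices, so $\omega$ does not depend on the chart. Both $\Phi$ and $\omega$ are invariant under the shift $(v_i)\mapsto(v_{i+1})$.
\par\smallskip
Put $n=m-r$ and, for $0\le i\le r$ and $0\le j\le n$,
\[
\Delta_{ij}=[v_1,\dots,v_{r-i},v_{r-i+j+1},\dots,v_{r+j}]/p_1 .
\]
Then $p_m/p_1=\beta^{r-1}\Delta_{1n}$ and $p_m/p_{m+1}=\Delta_{1n}/\beta$. The stationary measure will be
\[
\mu=\Delta_{1n}^\kappa\,e^{-\Phi}\,\omega,
\]
and we denote its total mass by $Z(\kappa)$.

\begin{lem}\label{lem:mass}
The mass $Z(\kappa)$ is finite for every real $\kappa$. For $\kappa>0$ one has $Z(\kappa)=C\beta^{-(r-1)\kappa}J(\kappa)$, where $C\neq0$ does not depend on $\kappa$.
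\end{lem}
\begin{proof}
We combine three known results.
\par\smallskip
(a) (Marsh and Rietsch~\cite[Section 6]{MR}; see also~\cite{RW}.) The functions $t_{ij}=\Delta_{i-1,j-1}/\Delta_{ij}$, with $1\le i\le r$ and $1\le j\le n$, map $\X$ bijectively onto $(0,\infty)^{rn}$. The measure $\omega$ is a constant multiple of $\prod dt_{ij}/t_{ij}$, and
\[
\Phi=\mathcal E(t)+\beta\,t_{rn},\qquad\mathcal E(t)=\frac1{t_{11}}+\sum_{i,j}\frac{t_{i-1,j}+t_{i,j-1}}{t_{ij}},
\]
where terms with an index equal to zero are omitted.
\par\smallskip
(b) (O'Connell, Sepp\"al\"ainen and Zygouras~\cite[Section 3]{OSZ}.) The geometric RSK map is a bijection $w\mapsto t$ of $(0,\infty)^{rn}$ that preserves $\prod dw_{ij}/w_{ij}$ and satisfies
\[
\mathcal E(t)=\sum_{i,j}\frac1{w_{ij}},\qquad t_{1n}=\prod_{j=1}^nw_{1j},\qquad t_{rn}=\Pi(w).
\]
Here $\Pi(w)$ is the sum, over the monotone lattice paths from $(1,1)$ to $(r,n)$, of the product of the $w_{ij}$ along the path.
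\par\smallskip
(c) (Corwin, O'Connell, Sepp\"al\"ainen and Zygouras~\cite[Theorem 3.8]{COSZ}.) Let $H(w)=\sum1/w_{ij}+\beta\,\Pi(w)$. If $n\ge r$ and $-\kappa<\theta_i<0$ for $i=1,\dots,r$, then
\begin{multline*}
\int e^{-H(w)}\prod_{i,j}w_{ij}^{-\theta_i-\kappa}\,\frac{dw_{ij}}{w_{ij}}\\
=\frac1{(2\pi\ii)^r\,r!}\int_{(\ii\R)^r}\prod_{j=1}^r\Big(\beta^{\theta_j-z_j}\,\Gamma(z_j+\kappa)^n\prod_{i=1}^r\Gamma(z_j-\theta_i)\Big)\,\mathsf s(z)\,dz .
\end{multline*}
\par\smallskip
One has $w_{ij}\ge1/H$. Since every site lies on a path with $m-1$ sites, also $w_{ij}\le H^{m-1}/\beta$. Hence $H$ grows at least exponentially with $\max|\log w_{ij}|$. The left-hand side in (c) is therefore finite and continuous for all real values of the parameters. By (a) and (b), and because $\Delta_{1n}=1/t_{1n}$, its value at $\theta_1=0$, $\theta_2=\dots=\theta_r=-\kappa$ is a constant multiple of $Z(\kappa)$. On the right-hand side we move the contours to $1+\ii\R$ and let the $\theta_i$ tend to these values. This gives the formula.
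\end{proof}

One step of \eqref{eq:rec} acts on $\X$ in two stages. First, $v_{m+1}$ is replaced by $v'_{m+1}=v_{m+1}+g\,v_m$, and likewise for its translates by multiples of $m$. Then the indices are shifted by one. The step maps $\X$ into itself, because its $r$-th exterior power has non-negative entries and no zero row.

\begin{lem}\label{lem:inv}
The measure $\mu$ is stationary for \eqref{eq:rec}.
\end{lem}
\begin{proof}
Primes denote values after the first stage. Modulo $m$, the only $p_i$ that changes is
\[
p'_{m+1}=p_{m+1}+g\,e,\qquad e=[v_m,v_{m+2},\dots,v_{m+r}]>0,
\]
and the only $\varphi_i$ that change are $\varphi_m$ and $\varphi_{m+r}$. Clearly $\varphi_m'=\varphi_m+g$. We claim that
\begin{equation}\label{eq:gprime}
\varphi'_{m+r}=\varphi_{m+r}-g',\qquad g'=g\,\frac{p_m\,p_{m+2}}{p_{m+1}\,p'_{m+1}} .
\end{equation}
For $r=1$ this is immediate. For $r\ge2$, write $\langle i,j\rangle=[v_{m+i},v_{m+2},\dots,v_{m+r-1},v_{m+j}]$. Then
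\[
\varphi'_{m+r}-\varphi_{m+r}=\frac{\langle1,r+1\rangle+g\langle0,r+1\rangle}{\langle1,r\rangle+g\langle0,r\rangle}-\frac{\langle1,r+1\rangle}{\langle1,r\rangle},
\]
and \eqref{eq:gprime} follows from the Pl\"ucker relation
\[
\langle0,r\rangle\langle1,r+1\rangle-\langle0,r+1\rangle\langle1,r\rangle=\langle0,1\rangle\langle r,r+1\rangle=p_m\,p_{m+2}.
\]
As a consequence of \eqref{eq:gprime},
\begin{equation}\label{eq:two}
\Phi+g=\Phi'+g',\qquad g\,\frac{p_m}{p_{m+1}}=g'\,\frac{p'_{m+1}}{p'_{m+2}} .
\end{equation}

Now we change variables from $(v,g)$ to $(v',g')$. In the chart $(v_2,\dots,v_{r+1})=\mathrm{Id}$ and for fixed $g$, the map $v\mapsto v'$ preserves the Lebesgue measure. Hence $\omega(dv)=(p'_{m+1}/p_{m+1})\,\omega(dv')$. For fixed $v'$, the variable $g'$ is a positive constant times $g/(p'_{m+1}-ge)$. It is thus strictly increasing in $g$, and $dg'/g'=(p'_{m+1}/p_{m+1})\,dg/g$. Therefore the change of variables is injective and preserves $\omega\otimes dg/g$.
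\par\smallskip
After the shift, $p'_{m+1}/p'_{m+2}$ becomes $p_m/p_{m+1}$. In view of \eqref{eq:two}, we obtain an injective map of $\X\times(0,\infty)$ into itself that carries the measure
\[
\Big(g\,\frac{p_m}{p_{m+1}}\Big)^\kappa e^{-\Phi-g}\;\omega\otimes\frac{dg}g
\]
to its restriction to the image. This measure is a multiple of the product of $\mu$ and the law of $g_k$, and it is finite by Lemma~\ref{lem:mass}. So the image has full measure and the measure is preserved. Projecting onto $\X$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Lemma~\ref{lem:mass} shows that $J(\kappa)\ne0$. Choose the initial state with law $\mu/Z(\kappa)$, independently of $(g_k)$, and normalize it by $p_1=1$. Let $\xi(k)$ be the vector of all minors after $k$ steps, and let $p_i(k)$ be the corresponding value of $p_i$.
\par\smallskip
The exterior powers of the steps have non-negative entries, and $\xi(0)$ has positive entries. Hence $k^{-1}\log\|\xi(k)\|\to\Sigma_r$ almost surely. By Lemma~\ref{lem:inv}, the ratio $\|\xi(k)\|/p_1(k)$ is stationary, so $k^{-1}\log p_1(k)\to\Sigma_r$ in probability.
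\par\smallskip
Since $p_i(k+1)=p_{i+1}(k)$ for $1\le i<m$, we have
\[
\frac{p_1(k+m-1)}{p_1(k)}=\frac{p_m(k)}{p_1(k)}=\beta^{r-1}\Delta_{1n}(k).
\]
The logarithm of this ratio is stationary, and it is integrable by Lemma~\ref{lem:mass}. The ergodic theorem gives
\[
(m-1)\,\Sigma_r=(r-1)\log\beta+\frac{Z'(\kappa)}{Z(\kappa)}=\frac{J'(\kappa)}{J(\kappa)} .\qedhere
\]
\end{proof}

\subsection{The exact formula}\label{submain}
The noise in \eqref{eq:sdde} is of Stratonovich type; for the It\^o equation, replace $a$ by $a-\sigma^2/2$. The substitution $x=e^{at+\sigma W(t)}y$ turns \eqref{eq:sdde} into \eqref{eq:red}, with gain $be^{-a}$ and coefficient
\begin{equation}\label{eq:cW}
c(t)=e^{-\sigma(W(t)-W(t-1))},
\end{equation}
and it shifts every exponent by $a$. This coefficient is stationary, ergodic and non-degenerate.

\begin{thm}\label{thm:main}
Let $a\in\R$, $b\in\R\setminus\{0\}$ and $\sigma>0$. Let $F$ be given by \eqref{eq:F}, and list the solutions $\ell_1,\ell_2,\dots$ of $e^\ell=be^{-a}$ so that $|\im\ell_k|$ is non-decreasing. For every $r\ge1$, the Wronskian $D_r(\zeta)=\det[F^{(j-1)}(\ell_k+\zeta)]_{j,k=1}^r$ does not vanish at $\zeta=0$, and the Lyapunov exponents of \eqref{eq:sdde} satisfy
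\[
\lambda_1+\dots+\lambda_r=ra-\sigma^2\re\frac{D_r'(0)}{D_r(0)} .
\]
In particular, all the exponents are finite, and they are real analytic in $(a,b,\sigma)$.
\end{thm}
\begin{proof}
Let $c$ be as in \eqref{eq:cW}, and set
\[
D(\ell)=\det\big[F^{(j-1)}\big(\ell+\pi\ii(r+1-2k)\big)\big]_{j,k=1}^r .
\]
Up to order, $\ell_1,\dots,\ell_r$ are the numbers $\ell+\pi\ii(r+1-2k)$ for some $\ell$ with $|\im\ell|\le\pi$ and $(-1)^{r-1}e^\ell=be^{-a}$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
D(\ell)\ne0\quad\text{and}\quad S_r\big(c,(-1)^{r-1}e^\ell\big)=-\sigma^2\re\frac{D'(\ell)}{D(\ell)}\qquad\text{for }|\im\ell|\le\pi .
\end{equation}
We divide the proof into three steps.
\par\smallskip
\emph{Step 1: weak approximation.} For large $m$, let $h=1/(m-\frac12)$ and $\kappa=1/(\sigma^2h)$. Let $(g_k)$ be as in Subsection~\ref{subrec} and $\xi_k=\log g_k-\psi(\kappa)$. Let $c_m$ be the $m$-pulsed coefficient with masses
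\[
\gamma_k=h\exp(-\xi_k-\xi_{k-1}-\dots-\xi_{k-m+1}),
\]
translated by an independent time that is uniform in $[0,h]$. This is an ergodic stationary coefficient.
\par\smallskip
The $\xi_k$ are centered, with variance $\psi'(\kappa)\sim\sigma^2h$ and fourth moment $O(h^2)$. By Donsker's theorem, their partial sums, placed at the times $kh$ and interpolated, converge in law to $\sigma W$. The integrals of $c_m$ are Riemann sums, so $c_m\to c$ in law in $(\LL,\sigma_D)$. For fixed $\delta\le1$ and $2h\le\delta$, the variable $|\log\int_0^\delta c_m|$ is at most a constant plus twice the largest absolute value of those partial sums on $[-2,2]$. By Doob's inequality it is bounded in $L^2$. Theorem~\ref{thm:cont}(ii) thus gives
\begin{equation}\label{eq:lim}
S_r\big(c,(-1)^{r-1}e^\ell\big)=\lim_{m\to\infty}S_r\big(c_m,(-1)^{r-1}e^\ell\big)\qquad\text{for }\ell\in\R .
\end{equation}
\par\smallskip
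\emph{Step 2: real $\ell$.} For the gain $(-1)^{r-1}e^\ell$, the substitution $x_k=g_1\cdots g_k\,y_k$ turns \eqref{eq:lattice} into \eqref{eq:rec}, with $\beta=h\,e^{\ell+m\psi(\kappa)}$. By Theorem~\ref{thm:rec}, the $m$-th term in \eqref{eq:lim} equals
\begin{equation}\label{eq:ratio}
\frac{\Sigma_r-r\psi(\kappa)}h=\frac{\displaystyle\int\sum_j\frac{\psi(z_j+\kappa)-\psi(\kappa)}h\prod_je^{-\ell z_j}f_m(z_j)\,\mathsf s(z)\,dz}{\displaystyle\int\prod_je^{-\ell z_j}f_m(z_j)\,\mathsf s(z)\,dz},
\end{equation}
where the integrals are over $(1+\ii\R)^r$ and
\[
f_m(z)=\big(he^{\psi(\kappa)}\big)^{-z}\,\Gamma(z)\,\bigg(\frac{\Gamma(z+\kappa)}{\Gamma(\kappa)\,e^{z\psi(\kappa)}}\bigg)^{m-1}.
\]
By Taylor's formula, as $m\to\infty$,
\[
f_m(z)\to f(z):=\sigma^{2z}\,\Gamma(z)\,e^{\sigma^2z^2/2},\qquad\frac{\psi(z+\kappa)-\psi(\kappa)}h\to\sigma^2z .
\]
The last quotient is bounded by $|z|\psi'(\kappa)/h\le C|z|$. Moreover, for real $u$,
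\[
\bigg|\frac{\Gamma(\kappa+1+\ii u)}{\Gamma(\kappa+1)}\bigg|^2=\prod_{k\ge1}\Big(1+\frac{u^2}{(\kappa+k)^2}\Big)^{-1}\le\exp\Big(-\frac{c_0u^2}{\kappa+|u|}\Big)
\]
for some $c_0>0$, as one sees by keeping the factors with $k\le\kappa+|u|$. Hence $|f_m(1+\ii u)|\le C\exp(-c_1\min\{u^2,m|u|\})$, with constants $C$ and $c_1>0$ that are independent of $m$. Since $|\mathsf s(z)|\le C\prod_je^{\pi r|\im z_j|}$, dominated convergence applies to both integrals in \eqref{eq:ratio}. Their limits are $-\sigma^2I'(\ell)$ and $I(\ell)$, where
\[
I(\ell)=\int_{(1+\ii\R)^r}\prod_je^{-\ell z_j}f(z_j)\,\mathsf s(z)\,dz .
\]

We identify $I$. If $N$ is a standard normal variable, then \eqref{eq:F} says that $F(\ell)=\E\exp(-\sigma^{-2}e^{\ell-\sigma N})$ for real $\ell$. The Mellin inversion formula for $e^{-u}$ gives
\[
F(\ell)=\frac1{2\pi\ii}\int_{1+\ii\R}e^{-\ell z}f(z)\,dz,
\]
first for real $\ell$, and then for all $\ell$ because both sides are entire. By \eqref{eq:skl} and Vandermonde's formula, $\mathsf s(z)$ is a non-zero constant times
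\[
\det\big[z_j^{k-1}\big]_{j,k}\;\det\big[e^{-\pi\ii(r+1-2k)z_j}\big]_{j,k}.
\]
The Cauchy--Binet formula then shows that $I$ is a non-zero constant multiple of $D$.
\par\smallskip
The functions $F(\ell+\pi\ii(r+1-2k))$ are entire. They are linearly independent, since their Mellin transforms are. So $D$ does not vanish identically. By \eqref{eq:lim},
\[
S_r\big(c,(-1)^{r-1}e^\ell\big)=-\sigma^2D'(\ell)/D(\ell)
\]
for all real $\ell$ outside a discrete set.
\par\smallskip
\emph{Step 3: complex $\ell$.} The map $\ell\mapsto(-1)^{r-1}e^\ell$ sends the strip $|\im\ell|<\pi$ conformally onto $\Omega_r$. By Theorem~\ref{thm:harm} and the identity theorem, $D'/D$ is holomorphic in the strip and \eqref{eq:goal} holds there.
\par\smallskip
If $D$ had a zero on the boundary of the strip, then $-\re(D'/D)$ would be unbounded above near that point, within the strip. This is impossible because $S_r$ is locally bounded above. As $D'/D$ is real on $\R$, its real part takes the same value at $t+\pi\ii$ and at $t-\pi\ii$ for $t\in\R$. The right-hand side of \eqref{eq:goal} therefore defines a continuous function of the gain on $\CC\setminus\{0\}$. It agrees with the subharmonic function $S_r$ off a half-line. A subharmonic function is, at every point, the limit of its means over small discs. Hence the two functions agree everywhere on $\CC\setminus\{0\}$, which proves \eqref{eq:goal}.
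\end{proof}

\subsection{Consequences}\label{subcons}
For $r=1$, the change of variable $p=q+\ell_1+a$ in \eqref{eq:F} gives the following criterion.

\begin{cor}\label{cor:top}
Let $L=\R$ if $b>0$, and $L=\R+\pi\ii$ if $b<0$. Set $V(p)=\frac12(p-a)^2+be^{-p}$. The top exponent of \eqref{eq:sdde} is
\[
\lambda_1=\re\frac{\int_Lp\,e^{-V(p)/\sigma^2}\,dp}{\int_Le^{-V(p)/\sigma^2}\,dp}.
\]
Thus \eqref{eq:sdde} is almost surely exponentially stable if and only if this number is negative.
\end{cor}
Notice that the critical points of $V$ are the roots of the characteristic equation $p=a+be^{-p}$. An arbitrary delay is covered by rescaling time. In particular, one obtains three regimes for large delays, of the kind studied in~\cite{JDK}.

\begin{cor}
Let $b>0$, and let $\lambda_1(\tau)$ be the top exponent of \eqref{eq:sdde} with $x(t-\tau)$ in place of $x(t-1)$. As $\tau\to\infty$,
\begin{alignat*}{2}
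\tau\,\lambda_1(\tau)&\to\log(b/\sigma^2)-\psi(-a/\sigma^2)\qquad&&\text{if }a<0,\\
\sqrt\tau\,\lambda_1(\tau)&\to\sigma\sqrt{2/\pi}&&\text{if }a=0,\\
\lambda_1(\tau)&\to a&&\text{if }a>0 .
\end{alignat*}
\end{cor}
\begin{proof}
Rescaling replaces $(a,b,\sigma^2)$ by $(a\tau,b\tau,\sigma^2\tau)$. By Corollary~\ref{cor:top}, $\tau\lambda_1(\tau)$ is the mean of the probability density on $\R$ proportional to
\[
\exp\Big(-\frac{p^2}{2\sigma^2\tau}+\frac{ap-be^{-p}}{\sigma^2}\Big).
\]
For $a<0$, let $\tau\to\infty$ directly. In the limit, $be^{-p}/\sigma^2$ has the gamma law with parameter $-a/\sigma^2$. For $a\ge0$, put $p=a\tau+\sqrt\tau\,u$. In all the cases the limit follows by dominated convergence.
\end{proof}

Finally, the formula also describes Carath\'eodory equations whose coefficient fluctuates rapidly, whatever its law may be.

\begin{cor}
Let $b\in\R\setminus\{0\}$, and let $A_n$ be ergodic stationary processes with locally integrable paths. Assume that $\int_0^tA_n$ converges in law, locally uniformly, to $at+\sigma W(t)$, and that the variables $\max_{0\le t\le1}|\int_0^tA_n|$ are uniformly integrable. Let $\lambda_k^{(n)}$ be the exponents of $\dot x=A_n(t)\,x(t)+b\,x(t-1)$. Then
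\[
\limsup_{n\to\infty}\big(\lambda_1^{(n)}+\dots+\lambda_r^{(n)}\big)\le ra-\sigma^2\re\frac{D_r'(0)}{D_r(0)}\qquad\text{for every }r\ge1 .
\]
If $(-1)^{r-1}b>0$, then the limit exists and equality holds.
\end{cor}
\begin{proof}
The coefficients $c_n(t)=\exp(-\int_{t-1}^tA_n)$ converge in law to $e^{-a}c$, with $c$ as in \eqref{eq:cW}. They satisfy the hypotheses of Theorem~\ref{thm:cont}, and the means $\E\int_0^1A_n$ converge to $a$. The result follows from Theorems~\ref{thm:cont} and~\ref{thm:main}.
\end{proof}

\begin{rmk}
Taking $r=1$, the criterion of Corollary~\ref{cor:top} implies the stability of these equations for all large $n$, for either sign of $b$. We do not claim that the sums converge when $(-1)^{r-1}b<0$. This restriction concerns only the approximating equations, since Theorem~\ref{thm:main} holds for every $r$.
\end{rmk}

\end{document}
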